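# Separating Defect Removal from Fluctuator Freezing in Neon-Treated Superconducting Resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solid neon was recently reported to lower two-level-system (TLS) loss in superconducting resonators by removing or displacing surface residues. That attribution rests on an empirical saturation law and on a fitted split between TLS and background loss. We replace both with exact results that hold for any distribution of TLS couplings and any bath of classical Markovian fluctuators in thermal equilibrium. We obtain a necessary and sufficient condition for two loss curves to be related by the removal or decoupling of TLSs. We also prove that freezing any independent subset of the fluctuators cannot raise the frequency-averaged loss at any power, and we find a sharp limit on the resulting gain. In the published fits, one neon cycle lowers the power-dependent loss of all eight resonators by 11–31%, including the four whose high-power quality factor fell. The gain produced by the second deposition violates the removal condition. If that deposition neither added TLSs nor strengthened their coupling, at least 44–53% of this gain requires a change in TLS dynamics, which fluctuator freezing can supply.

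## I. INTRODUCTION

Superconducting microwave resonators are the standard probe of the materials used in qubits and detectors. At millikelvin temperatures their internal quality factor $Q_i$ is commonly set by resonant absorption in TLSs [1,2]. Surface treatments are usually assessed by fitting $Q_i$ against photon number and comparing the fitted TLS terms [3]. Measured curves often saturate so slowly that the comparison depends on the function chosen for the fit.

The correct function is not known, because saturation depends on the surroundings of each TLS. Nearby thermal defects, called fluctuators, move a TLS in and out of resonance. Faoro and Ioffe showed that large frequency jumps leave the low-power loss unchanged and can produce a logarithmic power dependence [4]. Other treatments of dipolar baths find a dependence steeper than the usual square root [5,6], and fits with two TLS populations are also used [7]. Each of these descriptions assumes a particular bath or distribution. Experiments show that the surroundings can be modified, by desorbing surface spins [8] or by immersion in $^3$He [9].

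Condensed gases provide another way to modify a surface, and both hydrogen and neon films can raise resonator quality factors [10,11]. Palmer *et al.* [12] found that depositing, evaporating and redepositing neon improved four of the eight NbTiN resonators on their main device. They attributed this to the removal or displacement of residues. Their fitted TLS quality factor rises in all eight resonators. In resonators 5, 7 and 8, however, that rise is accompanied by a 27- to 125-fold increase in the fitted background loss.

Here we determine what defect removal and fluctuator freezing can each do to a loss curve, without choosing a saturation law. To our knowledge, neither the removal criterion nor the inequality for partial freezing has been derived before. We then apply them to the curves of Ref. [12]. This makes the evidence for reduced TLS loss independent of the background, and it exposes a second effect that residue removal cannot produce. We report no new measurements or simulations.

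## II. SETUP AND ANALYSIS METHODS

We write the internal loss at mean photon number $n$ as

$$\delta(n)=1/Q_i=b+f(n), \tag{1}$$

where $f$ is the resonant TLS loss and $b\ge0$ is an unknown, power-independent background.

Each TLS obeys the rotating-wave Bloch equations, with relaxation rates $\Gamma_1,\Gamma_2>0$ and Rabi frequency $\Omega=2g\sqrt n$. Its detuning is $\nu+\xi_a$, where $a$ labels the state of its fluctuators. That state follows a finite Markov chain with detailed balance, unaffected by the drive. This is the model of Ref. [4], but the number of fluctuators, their numbers of levels, their rates and their shifts are all arbitrary. Every parameter may differ between TLSs. Direct exchange of excitations between resonant TLSs is neglected.

In Supplementary Materials A we show that every such ensemble has

$$f(n)=\int\frac{\kappa\,w(d\kappa)}{1+\kappa n} \tag{2}$$

for a positive measure $w$. We assume that $f(0)$ is finite. Multiplying the $g^2$ of a TLS by $u$ multiplies its values of $\kappa$ by $u$ and leaves their weights unchanged.

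For two photon numbers $n_1<n_2$ we define the saturable loss

$$S=\delta(n_1)-\delta(n_2). \tag{3}$$

This difference is a familiar estimate of TLS loss [13]. It is unaffected by $b$, or by a constant error in the coupling loss such as Fano interference can produce [14]. Equation (2) turns it into a two-sided bound (Supplementary Materials E),

$$S+\frac{2\,\delta'(n_2)^2}{\delta''(n_2)}\;\le\; f(n_1)\;\le\;\delta(n_1). \tag{4}$$

A tilde will denote a quantity after a treatment.

## III. $Q_i$ IMPROVEMENT FROM DEFECT REMOVAL AND FLUCTUATOR FREEZING

We call a treatment a *cleaning* if it multiplies the $g^2$ of each TLS by its own factor $0\le u\le1$ and leaves the other TLS parameters fixed. This covers removal ($u=0$), displacement into a weaker field and screening inside a cluster. The background may change arbitrarily.

**Cleaning criterion.** Two curves of the form (1)–(2) can be realised by an ensemble and a cleaning of it if and only if

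$$\delta(n)-\tilde\delta(n)=c+R(n),\qquad R(n)=\int_0^\infty\frac{H(\kappa)\,d\kappa}{(1+\kappa n)^2}, \tag{5}$$

for a constant $c$ and an integrable function $H\ge0$. Moreover, if couplings are also allowed to grow, with every $u\le U$ for some $U\ge1$, then in every power window

$$\tilde S\le U^2S. \tag{6}$$

The constant $U^2$ is the best possible. Both statements are proved in Supplementary Materials B.

A cleaning ($U=1$) therefore cannot steepen the loss curve anywhere. It removes at least as much loss at low power as at high power.

A treatment can also act on the fluctuators. Consider TLSs with given $g$, $\Gamma_1$, $\Gamma_2$ and bath, with $\nu$ uniformly distributed as in the standard tunnelling model. Let $d(n)$ be their loss. Suppose that the bath consists of two independent groups whose shifts add. The second group is frozen or removed, while the first continues to switch.

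**Freezing inequality.** At every photon number,

$$\tilde d(n)\;\le\; d(n)\;\le\;\left(1+\frac{\lambda}{\Gamma}\right)\tilde d(n),\qquad \tilde d(0)=d(0). \tag{7}$$

Here $\Gamma=\min(\Gamma_1,\Gamma_2)$, and $\lambda$ is the largest relaxation eigenvalue of the second group before freezing. For independent two-state fluctuators, $\lambda$ is the sum of their upward and downward rates. For $\Gamma_1=\Gamma_2$, the constant $1+\lambda/\Gamma$ is the best possible. The proofs are in Supplementary Materials C and D.

Equation (7) needs no assumption of weak drive, weak noise or separated time scales. Each independent group that is frozen can only help, whatever remains active. A gain by a factor $G$ requires $\lambda\ge(G-1)\Gamma$, so the frozen group must relax on the time scale of the TLS or faster.

The gain can be large. Take $\Gamma_1=\Gamma_2=\Gamma$ and a single strongly coupled, symmetric two-state fluctuator. Freezing it lowers the critical photon number by the factor $1+\lambda/\Gamma$. For $\lambda=100\Gamma$, the high-power TLS loss falls tenfold although no resonant TLS has been removed.

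We use the word *quieting* for any combination of such freezing with reductions of $\Gamma_1$ or $\Gamma_2$. These reductions also cannot raise $d(n)$, and they preserve $d(0)$. A treatment that combines cleaning and quieting therefore gives

$$\delta-\tilde\delta=c+R+F,\qquad F\ge0,\quad F(0)=0, \tag{8}$$

where $F$ is the loss removed by quieting the cleaned ensemble. Evaluating Eq. (8) at the ends of the window gives

$$S-\tilde S=R(n_1)-R(n_2)+F(n_1)-F(n_2).$$

Since $R$ is nonnegative and nonincreasing, it follows that

$$f(n_1)-\tilde f(n_1)\ge S-\tilde S,\qquad F(n_2)\ge\tilde S-S. \tag{9}$$

A fall in $S$ thus sets a minimum for the TLS loss removed at low power. A rise in $S$ sets a minimum for the contribution of quieting at high power. Neither bound involves the background.

## IV. POWER DEPENDENCE OF THE NEON-TREATED RESONATORS

Reference [12] gives fits for four runs of its device A. These are the initial cooldown (1), the second cooldown with neon (2Ne), and the third cooldown before and after redeposition (3 and 3Ne).

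We use the fits only as representations of the total loss at 20 mK between $n_1=1$ and $n_2=10^5$, the two photon numbers at which Ref. [12] compares them. We give no physical meaning to the individual parameters. All conclusions about this device are conditional on the fits representing the data over that window. Supplementary Materials F gives the inputs and the error margins.

**Table I. Saturable loss.** Values of $S$ in units of $10^{-6}$, and their ratios between runs.

| Resonator | Run 1 | Run 2Ne | Run 3 | Run 3Ne | 3Ne/2Ne | 3Ne/3 |
|---|---|---|---|---|---|---|
| 1 | 0.185 | 0.642 | 0.400 | 0.572 | 0.89 | 1.43 |
| 2 | 0.186 | 0.658 | 0.424 | 0.554 | 0.84 | 1.31 |
| 3 | 0.504 | 0.753 | 0.590 | 0.558 | 0.74 | 0.95 |
| 4 | 0.335 | 0.990 | 0.546 | 0.726 | 0.73 | 1.33 |
| 5 | 0.548 | 0.766 | 0.552 | 0.532 | 0.69 | 0.96 |
| 6 | 0.335 | 1.075 | 0.558 | 0.744 | 0.69 | 1.33 |
| 7 | 0.311 | 1.160 | 0.830 | 0.799 | 0.69 | 0.96 |
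| 8 | 0.292 | 1.120 | 0.767 | 0.791 | 0.71 | 1.03 |

Runs 2Ne and 3Ne both have neon present and are separated by one evaporation and redeposition. Between them, $S$ falls in all eight resonators, by 11–31%. This includes resonators 3, 5, 7 and 8, whose $Q_i$ at $n=10^5$ became worse.

Resonators 5–8 share one cross-section. They give ratios of 0.69, 0.69, 0.69 and 0.71, although each was fitted independently and their total losses moved in opposite directions. The uneven response of these four resonators therefore lies in loss that does not saturate within the window.

## V. ATTRIBUTION OF LOSSES

No change of background can account for the fall in $S$ between runs 2Ne and 3Ne. If the cycle acts by cleaning and quieting, Eq. (9) shows that it lowered the single-photon TLS loss of every resonator. The minimum reductions range from $0.07\times10^{-6}$ to $0.36\times10^{-6}$.

Equation (4) needs no assumption about how the treatment acts, though it does need accurate absolute values of $Q_i$. For resonator 4 it gives $f(1)\ge1.126\times10^{-6}$ before the cycle and $\tilde f(1)\le0.878\times10^{-6}$ afterwards. Together with the opposite bounds, this places the gain in TLS quality factor between 1.28 and 3.1, for any ensemble and any backgrounds. For resonator 1 the interval is 1.05 to 3.5. The other six intervals include unity.

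The second deposition, from run 3 to run 3Ne, behaves differently. It improves resonators 1, 2, 4 and 6, yet it raises their $S$ by 31–43%. By Eq. (6), no removal, screening or displacement into weaker fields can produce these curves. Table II gives the minimum contribution of quieting from Eq. (9).

**Table II. Gain from the second deposition.** Losses are evaluated at $n=10^5$ and given in units of $10^{-6}$.

| Resonator | $\delta-\tilde\delta$ | Minimum $F$ | Minimum share |
|---|---|---|---|
| 1 | 0.334 | 0.172 | 51% |
| 2 | 0.243 | 0.130 | 53% |
| 4 | 0.357 | 0.181 | 50% |
| 6 | 0.421 | 0.186 | 44% |

Table II assumes that no coupling grew. Neon has permittivity $\epsilon=1.244$ and does strengthen some surface fields. For full immersion of a thin coplanar waveguide, the usual thin-layer approximation gives $U\le\epsilon^2$, so Eq. (6) limits $\tilde S/S$ to $\epsilon^4\approx2.4$. In the window $1\le n\le100$, the fits give ratios of 3.6 for resonator 1 and 3.7 for resonator 4. For these two resonators, cleaning combined with this dielectric effect is still insufficient.

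Fluctuator freezing would be a natural explanation, since a solid film could immobilise adsorbates and loose polymer segments. The example in Section III shows that the effect can be large enough. This identification is a hypothesis. The steepening could also arise from newly added TLSs, residues pushed into much stronger fields, or a change in photon-number calibration.

The fits also fail the cleaning criterion between runs 1 and 3, where $S$ rises in seven resonators and is nearly unchanged in the eighth. They therefore do not establish that the persistent gain in $Q_i$ came from residue removal. The run 1 fits have only ten points each and precede run 3 by seven months, so ageing or a poorly constrained fit may be responsible.

## VI. DISCUSSION AND OUTLOOK

We have derived exact statements about two ways of reducing TLS loss. Cleaning gives its largest absolute benefit at zero power. Quieting gives no average benefit at zero power, but it can lower the high-power loss by orders of magnitude. Quieting can also act on buried TLSs, provided that their fluctuators lie on an accessible surface. A large high-power gain may therefore be valuable for detectors without implying a longer qubit lifetime.

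The experiment of de Graaf *et al.* [8] provides an independent check. After spin desorption, their coefficient of the logarithmic power dependence rose from $(4.2\pm0.24)\times10^{-6}$ to $(4.9\pm0.1)\times10^{-6}$. Equation (6) shows from this alone that the treatment was more than a cleaning of resonant TLSs. Their noise and spin-resonance data indicated that fluctuators had been removed.

Our results do not demonstrate a higher $Q_i$ than Ref. [12], and the numerical conclusions should be checked against the raw data. The criterion also cannot distinguish removal from a weaker local field, so a difference in neon thickness could contribute to the change between runs 2Ne and 3Ne.

The freezing hypothesis can be tested by adding and removing neon within one cooldown. It predicts a reversible shift in the saturation power. It also predicts no change, beyond the dielectric effect, in the TLS density inferred from the temperature dependence of the resonance frequency [15].

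# Supplementary Materials

## A. Steady-State Loss

We normalise the Bloch vector so that its equilibrium value is $(0,0,1)$. With $\Delta=\nu+\xi_a$, the equations of motion are

$$\dot x=-\Gamma_2x-\Delta y,\qquad \dot y=-\Gamma_2y+\Delta x+\Omega z,\qquad \dot z=-\Gamma_1(z-1)-\Omega y .$$

Let the bath have transition rates $W_{aa'}$ and stationary probabilities $\rho_a>0$. Define

$$(\Lambda v)_a=\sum_{a'}W_{aa'}(v_a-v_{a'}),\qquad \langle v,v'\rangle=\sum_a\rho_a\bar v_av'_a .$$

Detailed balance makes $\Lambda$ self-adjoint and nonnegative. It annihilates the constant unit vector $\mathbf 1$.

From now on, $x,y,z$ denote the vectors of Bloch components averaged conditionally on the bath state, as in the stochastic Liouville method [16]. Detailed balance implies that switching adds $-\Lambda x$, $-\Lambda y$ and $-\Lambda z$ to their equations. Put $A=\Gamma_2+\Lambda$, $B=\Gamma_1+\Lambda$ and $s=\Omega^2$, and regard $\Delta$ as a diagonal matrix. The steady state obeys

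$$Ax+\Delta y=0,\qquad Ay-\Delta x=\Omega z,\qquad Bz+\Omega y=B\mathbf 1 .$$

Eliminating $x$ and $y$ gives

$$(B+sK)z=B\mathbf 1,\qquad K=(A+\Delta A^{-1}\Delta)^{-1}=\operatorname{Re}\,(A+i\Delta)^{-1}>0. \tag{S1}$$

Here Re denotes the Hermitian part. The last identity follows from $\operatorname{Re}X^{-1}=(X^\dagger A^{-1}X)^{-1}$ with $X=A+i\Delta$.

The TLS absorbs photons at the rate $\theta p/2$, where $\theta=\tanh(\hbar\omega/2k_BT)$ and $p=\Gamma_1\langle\mathbf 1,\mathbf 1-z\rangle$. Its contribution to $1/Q_i$ is $\theta p/(2\omega n)$.

Equation (S1) is the stationarity condition of a positive quadratic functional. Substituting the solution into that functional gives

$$p=\min_z\Big[\langle\mathbf 1-z,B(\mathbf 1-z)\rangle+s\langle z,Kz\rangle\Big], \tag{S2}$$

where $z$ may be complex. This is the variational formula for a parallel sum of matrices [17].

Let $m_k>0$ and $e_k$ be the eigenvalues and orthonormal eigenvectors of $B^{-1/2}KB^{-1/2}$. Since $B^{1/2}\mathbf 1=\sqrt{\Gamma_1}\,\mathbf 1$, Eq. (S1) gives

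$$p=\Gamma_1\sum_k|\langle e_k,\mathbf 1\rangle|^2\frac{sm_k}{1+sm_k}. \tag{S3}$$

The loss of the TLS is therefore $\sum_kw_k\kappa_k/(1+\kappa_kn)$, with

$$\kappa_k=4g^2m_k,\qquad w_k=\frac{\theta\Gamma_1}{2\omega}|\langle e_k,\mathbf 1\rangle|^2 .$$

Neither $m_k$ nor $w_k$ depends on $g$. Summing or averaging over TLSs proves Eq. (2) and the stated scaling with $g^2$.

A TLS without fluctuators contributes one term, whose $w$ and $\kappa$ can be chosen freely. Every measure $w$ is thus realised by some distribution of TLS parameters.

## B. Cleaning Criterion

Let $N(\kappa)$ be the total weight at values greater than $\kappa$. Since $\kappa/(1+\kappa n)=\int_0^\kappa(1+\kappa'n)^{-2}d\kappa'$, Eq. (2) becomes

$$f(n)=\int_0^\infty\frac{N(\kappa)\,d\kappa}{(1+\kappa n)^2},\qquad \int_0^\infty N\,d\kappa=f(0)<\infty .$$

A cleaning moves weight only towards smaller $\kappa$, so $\tilde N\le N$. This gives Eq. (5) with $H=N-\tilde N$ and $c=b-\tilde b$.

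Conversely, suppose that Eq. (5) holds. Letting $n\to\infty$ gives $c=b-\tilde b$. The integrable function $N-\tilde N-H$ then has zero integral against $(1+\kappa n)^{-2}$ for every $n>0$. This transform is a composition of two Laplace transforms, because

$$(1+\kappa n)^{-2}=n^{-2}\int_0^\infty t\,e^{-t/n}e^{-t\kappa}\,dt .$$

Uniqueness of the Laplace transform gives $N-\tilde N=H\ge0$ almost everywhere. By right continuity, $\tilde N\le N$ for all $\kappa>0$.

For $v>0$, define $\kappa(v)=\inf\{\kappa>0:N(\kappa)\le v\}$, and define $\tilde\kappa(v)$ in the same way. Then $\tilde\kappa(v)\le\kappa(v)$, and

$$f(n)=\int_0^\infty\frac{\kappa(v)\,dv}{1+\kappa(v)n},$$

with the corresponding formula for $\tilde f$. Take TLSs without fluctuators, labelled by $v$, that realise $f$. Multiplying each $g^2$ by $\tilde\kappa(v)/\kappa(v)$, wherever $\kappa(v)>0$, is a cleaning that produces $\tilde f$. This proves sufficiency.

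To prove Eq. (6), write

$$S=\int\frac{(n_2-n_1)\,w(d\kappa)}{(n_1+1/\kappa)(n_2+1/\kappa)} .$$

For $0<u\le U$ and $U\ge1$, we have $n+1/(u\kappa)\ge(n+1/\kappa)/U$. The integrand therefore grows by at most $U^2$, and it vanishes for $u=0$. Equality is approached for $u=U$ and $\kappa n_2\to0$.

The value of $U$ used in Section V follows from the thin-layer description of interface loss [18]. For zero-thickness electrodes between two dielectric half-spaces, mirror symmetry makes the potential at fixed voltage independent of both permittivities. Filling the upper half-space with neon therefore leaves the fields in the substrate, under the metal and along the gaps unchanged. Continuity of the normal displacement multiplies the field in a thin layer on top of the metal by $\epsilon$. The voltage per photon decreases, so $U\le\epsilon^2$.

## C. Freezing Inequality

After averaging over a flat distribution of $\nu$, the loss is a fixed multiple of $I/s$, where $I=\int p(\nu)\,d\nu$.

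The bath space is a tensor product, with $\Lambda=\Lambda_1\otimes1+1\otimes\Lambda_2$ and $\xi=\xi_1\otimes1+1\otimes\xi_2$. A subscript 1 on $A$, $B$, $K$, $p$ or $I$ refers to a TLS coupled only to the first group. A frozen second group merely shifts $\nu$, so $\tilde I=I_1$.

*Lower bound.* Fix $0<\eta<\Gamma_2$ and define

$$X_1(\nu)=\Gamma_2-\eta+\Lambda_1+i(\xi_1+\nu),\qquad X_2=\eta+\Lambda_2+i\xi_2,$$

$$\Phi(\mu)=\frac1\pi\operatorname{Re}\,(X_2-i\mu)^{-1}.$$

By the identity in Eq. (S1), $\Phi(\mu)$ is positive and decays as $\mu^{-2}$. It is the Fourier transform of the continuous, integrable matrix function equal to $e^{-tX_2}$ for $t\ge0$ and to $e^{tX_2^\dagger}$ for $t<0$. Fourier inversion gives

$$e^{-tX_2}=\int e^{-i\mu t}\,\Phi(\mu)\,d\mu\quad(t\ge0),\qquad \int\Phi(\mu)\,d\mu=1 . \tag{S4}$$

This is the representation that underlies unitary dilations of contraction semigroups [19].

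Now insert Eq. (S4) into

$$(A+i\Delta)^{-1}=\int_0^\infty e^{-tX_1(\nu)}\otimes e^{-tX_2}\,dt,$$

integrate over $t$, and take the Hermitian part. The result is

$$K(\nu)=\int K_1^\eta(\nu+\mu)\otimes\Phi(\mu)\,d\mu ,$$

where the superscript means that $\Gamma_2$ is replaced by $\Gamma_2-\eta$. Since $\Lambda_2\ge0$, we also have

$$B\ge B_1\otimes1=\int B_1\otimes\Phi(\mu)\,d\mu .$$

For every $z$, the functional in Eq. (S2) is therefore at least

$$\int d\mu\,\Big[\langle\mathbf 1-z,(B_1\otimes\Phi)(\mathbf 1-z)\rangle+s\langle z,(K_1^\eta\otimes\Phi)z\rangle\Big].$$

Fix $\mu$, and let $\phi_j\ge0$ and $v_j$ be the eigenvalues and orthonormal eigenvectors of $\Phi(\mu)$. Expand $z=\sum_jz_j\otimes v_j$ and put $c_j=\langle v_j,\mathbf 1\rangle$. The bracket becomes

$$\sum_j\phi_j\Big[\langle c_j\mathbf 1-z_j,B_1(c_j\mathbf 1-z_j)\rangle+s\langle z_j,K_1^\eta(\nu+\mu)z_j\rangle\Big].$$

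By Eq. (S2) and homogeneity, the $j$th square bracket is at least $|c_j|^2p_1^\eta(\nu+\mu)$. Hence

$$p(\nu)\ge\int\langle\mathbf 1,\Phi(\mu)\mathbf 1\rangle\,p_1^\eta(\nu+\mu)\,d\mu . \tag{S5}$$

By Eq. (S4), the weight in this integral is a probability density. Integrating over $\nu$ gives $I\ge I_1^\eta$. As $\eta\to0$, $p_1^\eta$ tends to $p_1$ pointwise, and Fatou's lemma gives $I\ge I_1$.

If the second group is empty, the inequality $I\ge I_1^\eta$ states that $I$ is nondecreasing in $\Gamma_2$. Equation (S2) shows directly that it is nondecreasing in $\Gamma_1$.

*Upper bound.* Let $C=1+\lambda/\Gamma$. Since $0\le\Lambda_2\le\lambda$, we have $B\le CB_1$ and $A_1\le A\le CA_1$, where factors $\otimes1$ are understood. It follows that

$$A+\Delta A^{-1}\Delta\ge C^{-1}\big(A_1+\Delta A_1^{-1}\Delta\big).$$

Both $B$ and $K$ are thus at most $C$ times their values at $\Lambda_2=0$.

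At $\Lambda_2=0$, the functional (S2) separates into one block for each state $a$ of the second group. Therefore

$$p(\nu)\le C\sum_a\rho_{2,a}\,p_1(\nu+\xi_{2,a}),$$

and integration over $\nu$ gives $I\le CI_1$.

*Zero power.* By Eq. (S3), $p/s$ increases to $\langle\mathbf 1,K\mathbf 1\rangle$ as $s\downarrow0$. The normalisation in Eq. (S4), applied to $A+i\xi$, gives $\int K\,d\nu=\pi$. Monotone convergence then gives $I/s\to\pi$, independently of the bath and of $\Gamma_1,\Gamma_2$. This completes the proof of Eq. (7).

## D. Strongly Coupled Fluctuators

Take the first group to be empty. Let the second have $M$ equally likely states, shifts $\xi_a=aV$, and $\Lambda=\lambda(1-|\mathbf 1\rangle\langle\mathbf 1|)$. The diagonal entries of $A$ and $B^{-1}$ are, respectively,

$$\alpha=\Gamma_2+\lambda\Big(1-\frac1M\Big),\qquad \tau=\frac{1}{M\Gamma_1}+\frac{1-1/M}{\Gamma_1+\lambda}.$$

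Set $\nu=-aV+\nu'$ and let $V\to\infty$ at fixed $\nu'$. Every diagonal entry of $A+i\Delta$ except the $a$th diverges. By block inversion, $K$ tends to $k=\alpha/(\alpha^2+\nu'^2)$ times the projector onto state $a$.

Equation (S1) then gives $z_a=1/(1+sk\tau)$, and

$$p=s\langle\mathbf 1,Kz\rangle\to\frac1M\,\frac{s\alpha}{\nu'^2+\alpha^2+s\tau\alpha}.$$

To integrate this limit, consider the $M$ windows $|\nu'|\le L$. Everywhere $p\le s\langle\mathbf 1,K\mathbf 1\rangle$. This upper bound has total integral $\pi s$, and its integral over the windows tends to $2s\arctan(L/\alpha)$. The contribution from outside the windows therefore vanishes when $V\to\infty$ and then $L\to\infty$. We obtain

$$\frac{d(n)}{d(0)}\to\Big(1+\frac{s\tau}{\alpha}\Big)^{-1/2},\qquad \frac{\tilde d(n)}{d(0)}=\Big(1+\frac{s}{\Gamma_1\Gamma_2}\Big)^{-1/2}. \tag{S6}$$

Freezing thus divides the critical photon number by $\alpha/(\tau\Gamma_1\Gamma_2)$.

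For $\Gamma_1=\Gamma_2=\Gamma$, this factor equals $1+\lambda/\Gamma$ at $M=2$, which is the example in Section III. It tends to $(1+\lambda/\Gamma)^2$ as $M\to\infty$. In that limit $d/\tilde d\to1+\lambda/\Gamma$ at high power, so the upper constant in Eq. (7) cannot be lowered.

## E. Bounds on the Total TLS Loss

Put $h=1/(n_2+1/\kappa)$. Equation (2) gives

$$f(n_2)=\int h\,dw,\qquad -\delta'(n_2)=\int h^2\,dw,\qquad \delta''(n_2)=2\int h^3\,dw .$$

The Cauchy–Schwarz inequality yields $f(n_2)\ge2\delta'(n_2)^2/\delta''(n_2)$. This is the lowest Padé bound for a Stieltjes function [20]. Adding $S$ proves the lower bound in Eq. (4), which is an equality for one TLS without fluctuators.

The upper bound follows from $b\ge0$. No power sweep of finite range and precision can improve it, because TLSs with $\kappa\to0$ and $w\kappa=b$ reproduce the background arbitrarily well.

## F. Fit Parameters and Error Margins

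At 20 mK the thermal factor $\theta$ equals one to the precision needed. The fits of Ref. [12] then reduce to

$$\delta(n)=\frac1{Q_{\rm other}}+\frac1{Q_0\sqrt{1+r}},\qquad r=\frac{n^{\beta}}{D'} .$$

Here $Q_0$ and $\beta$ are that paper's $Q_{TLS,0}$ and $\beta_2$. For its temperature-dependent fits, $D'=D\,(0.02)^{\beta_1}$. Direct substitution of the values in Table S1 gives Tables I and II. It also reproduces, to within rounding, the values of $Q_{TLS}$ at $n=10^5$ tabulated in Ref. [12].

**Table S1. Inputs from Ref. [12].** Each entry lists $Q_0/10^6$, $D'$, $\beta$ and $Q_{\rm other}/10^6$.

| Res. | Run 1 | Run 2Ne | Run 3 | Run 3Ne |
|---|---|---|---|---|
| 1 | 0.634, 42.9, 0.227, 30 | 0.381, 1.85, 0.121, 30 | 1.20, 23.80, 0.371, 13.3 | 1.35, 4.954, 0.479, 18.5 |
| 2 | 0.640, 39.6, 0.222, 30 | 0.328, 0.957, 0.0993, 30 | 0.845, 4.698, 0.207, 8.69 | 0.798, 1.550, 0.216, 10.1 |
| 3 | 0.412, 1.47, 0.0998, 30 | 0.403, 0.4785, 0.160, 1.71 | 0.421, 0.5176, 0.122, 1.63 | 0.723, 0.8913, 0.202, 1.11 |
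| 4 | 0.502, 13.5, 0.178, 30 | 0.223, 0.384, 0.114, 30 | 0.959, 23.1, 0.389, 30 | 1.03, 3.11, 0.463, 30 |
| 5 | 0.100, 0.246, 0.0277, 30 | 0.143, 0.501, 0.0503, 30 | 0.00891, $9.287\times10^{-5}$, 0.124, 0.266 | 0.894, 0.9721, 0.251, 0.240 |
| 6 | 0.506, 19.6, 0.205, 30 | 0.380, 0.8773, 0.206, 1.44 | 0.809, 13.06, 0.313, 3.93 | 0.785, 2.701, 0.307, 8.20 |
| 7 | 0.532, 25.2, 0.221, 30 | 0.181, 0.226, 0.130, 30 | 0.776, 12.1, 0.407, 0.568 | 0.521, 1.19, 0.203, 1.12 |
| 8 | 0.509, 24.3, 0.207, 30 | 0.206, 0.456, 0.115, 30 | 0.929, 17.1, 0.475, 0.315 | 0.753, 1.58, 0.328, 0.452 |

For this fitting function, the derivative term in Eq. (4) is

$$\frac{2\delta'^2}{\delta''}=\frac{\beta r}{Q_0(1+r)^{3/2}}\left[1-\frac{\beta(2-r)}{2(1+r)}\right]^{-1}.$$

Evaluating it at $n_2=10^5$ gives Table S2.

**Table S2. Bounds on the single-photon TLS loss** $f(1)$, in units of $10^{-6}$.

| Resonator | Run 2Ne | Run 3Ne |
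|---|---|---|
| 1 | 0.764–2.148 | 0.612–0.730 |
| 2 | 0.768–2.165 | 0.629–1.076 |
| 3 | 0.845–1.996 | 0.626–1.850 |
| 4 | 1.126–2.395 | 0.770–0.878 |
| 5 | 0.893–4.073 | 0.587–4.952 |
| 6 | 1.203–2.493 | 0.831–1.210 |
| 7 | 1.302–2.405 | 0.903–2.308 |
| 8 | 1.277–2.750 | 0.860–3.252 |

In the window $1\le n\le100$, the second deposition changes $10^6S$ from 0.066 to 0.236 for resonator 1, and from 0.092 to 0.341 for resonator 4. These small differences are the quantities most sensitive to the low-power shape of the fits.

The parameter covariances are not published, so we cannot assign confidence intervals. We instead state how large an error would reverse each comparison in the full window. If each of the four endpoint losses has relative error at most $e$, the sign of $S-\tilde S$ is preserved when

$$e<\frac{|S-\tilde S|}{\delta(n_1)+\delta(n_2)+\tilde\delta(n_1)+\tilde\delta(n_2)} .$$

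For runs 2Ne and 3Ne, these margins are 1.5, 2.0, 3.1, 5.4, 1.4, 5.9, 4.8 and 3.3% for resonators 1–8. For runs 3 and 3Ne, they are 7.6, 3.6, 7.0 and 4.6% for resonators 1, 2, 4 and 6. They describe the worst case, in which all four errors have the adverse sign.

As a check on calibration, we shifted the photon-number axis of the run 2Ne fits by a factor of ten in each direction. All eight ratios 3Ne/2Ne remain below one.
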